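\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The exact constant and the range of validity of the Christoffel formula for kernels on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be obtained from a measure $\mu$ on the unit circle by multiplication by a trigonometric polynomial of degree $m$. Bracciali, Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese expressed the Christoffel--Darboux kernel $K_n(z,w;\nu)$ as a determinant built from kernels of $\mu$ and an admissible set of polynomial multipliers. Their formula contains an undetermined factor $C_n(\overline w)$, which may vanish. We compute this factor for every admissible set and show that its zeros do not depend on the trigonometric polynomial. We also determine exactly the pairs $(\mu,w)$ for which some admissible set gives a nontrivial formula.

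For $\binom{2m}{m}$ sets of monomials, which we call staircases, $C_n$ is an explicit product of orthonormal polynomials and their reversals. Staircases are the only admissible sets for which $C_n$ never has other zeros, and the only sets of monomials that work for all measures when $|w|=1$. The formula extends, with its constant, to rational modifications with added masses. Examples show that other admissible sets are sometimes indispensable.
\end{abstract}

\noindent Keywords: Orthogonal polynomials on the unit circle, Christoffel--Darboux kernels, Christoffel formulas, three-term recurrence relations.

\section{Introduction}\label{sec:intro}

Let $\mu$ be a nontrivial (that is, infinitely supported) positive measure on the boundary $\T$ of the unit disk $\D$. We write $\varphi_k(z)=\kappa_kz^k+\cdots$, $\kappa_k>0$, for its orthonormal polynomials, $\varphi_k^*(z)=z^k\overline{\varphi_k(1/\overline z)}$ for their reversals, and $\alpha_k=-\overline{\varphi_{k+1}(0)}/\kappa_{k+1}$ for its Verblunsky coefficients. The zeros of $\varphi_k$ lie in $\D$; for this and other standard facts we refer to \cite{Simon}. The Christoffel--Darboux (CD) kernels and the Toeplitz determinants of $\mu$ are
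\[
K_k(z,w;\mu)=\sum_{i=0}^k\overline{\varphi_i(w)}\,\varphi_i(z),\qquad
D_k(\mu)=\det\Big(\int\zeta^{i-s}d\mu(\zeta)\Big)_{s,i=0}^k>0 .
\]
Let $G(z)=\gamma z^{2m}+\cdots$ be a self-reciprocal polynomial of exact degree $2m\ge2$ such that $\zeta^{-m}G(\zeta)\ge0$ on $\supp(\mu)$, and put
\begin{equation}\label{nu}
d\nu(\zeta)=\zeta^{-m}G(\zeta)\,d\mu(\zeta).
\end{equation}

Determinantal formulas for the orthogonal polynomials of such a measure, analogous to those of Christoffel and Uvarov \cite{Uvarov} on the line, were found in \cite{GM,IR} and extended to Laurent biorthogonal polynomials in \cite{AMT1,AMT2}. For the modified kernels there are connection formulas \cite{AMT1}, determinants coming from random matrix theory \cite{AV}, and a very general recent construction by bordered determinants \cite{Manas}. Our subject is the formula of Bracciali, Mart\'{\i}nez-Finkelshtein, Sri Ranga and Veronese \cite{BMRV}. Its special feature is that it uses only $2m+1$ consecutive kernels of $\mu$, all with the same second argument $w$.

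Throughout, $n\ge0$ and $N=n+2m$. We put $\Lambda_{a,b}=\spn\{z^a,\dots,z^b\}$ and $\PP_k=\Lambda_{0,k}$, and $[z^i]F$ is the coefficient of $z^i$ in $F$.

\begin{definition}\label{def:adm}
A set $\mathcal P=\{p_0,\dots,p_{2m}\}$ of nonzero polynomials is \emph{admissible} if $p_0=1$, $p_{2m}=z^m$ and
\[
p_j\in\Lambda_{\max\{0,j-m\},\,\min\{j,m\}},\qquad 0\le j\le 2m .
\]
It is a \emph{staircase} if $p_j=z^{a_j}$ with $a_{j+1}-a_j\in\{0,1\}$ for $0\le j<2m$.
\end{definition}

This is wider than the definition in \cite{BMRV}, which also imposes one of three conditions on the degrees of the $p_j$ or on their values at the origin. There are $\binom{2m}{m}$ staircases.

List the zeros $z_1,\dots,z_{2m}$ of $G$ with multiplicity. Let $e_i(F)=F^{(r)}(z_i)$, where $r$ is the number of times $z_i$ occurs earlier in the list, and let
\[
V(G)=\det\big(e_i(z^{l-1})\big)_{i,l=1}^{2m}\neq0 .
\]
For simple zeros, $V(G)=\prod_{i<l}(z_l-z_i)$. Given an admissible set and $w\in\C$, put
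\[
Q_j(z)=p_j(z)K_{N-j}(z,w;\mu),\qquad
\bm Q(z,w)=\begin{pmatrix}
Q_0(z)&\cdots&Q_{2m}(z)\\
e_1(Q_0)&\cdots&e_1(Q_{2m})\\
\vdots&&\vdots\\
e_{2m}(Q_0)&\cdots&e_{2m}(Q_{2m})
\end{pmatrix}.
\]
The main theorem of \cite{BMRV} states that
\begin{equation}\label{main}
\det\bm Q(z,w)=C_n(\overline w)\,G(z)\,K_n(z,w;\nu)
\end{equation}
for some polynomial $C_n$ of degree at most $(2m+1)(n+m)$. This polynomial is not identified there, and the formula says nothing at its zeros. Sufficient conditions for $C_n(\overline w)\ne0$ are given in \cite[Theorem 1.2]{BMRV}.

For $F_0,\dots,F_{2m-1}\in\PP_N$, let $\Omega$ be the determinant of their $m$ lowest and $m$ highest coefficients:
\[
\Omega(F_0,\dots,F_{2m-1})=\det\big([z^i]F_j\big)_{i\in I,\ 0\le j<2m},\qquad
I=\{0,\dots,m-1\}\cup\{n+m+1,\dots,N\},
\]
with $I$ in increasing order. Define
\[
E_n(\overline w)=\Omega(Q_0,\dots,Q_{2m-1}).
\]
This polynomial in $\overline w$ does not involve $G$. Its degree is at most $\sum_{j<2m}(N-j)=m(2n+2m+1)$.

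\begin{theo}\label{thm:const}
For every admissible set, every $n\ge0$ and every $w\in\C$, formula \eqref{main} holds with
\begin{equation}\label{const}
C_n(\overline w)=(-1)^{m(n+1)}\,\frac{V(G)}{\gamma^{\,n+1}}\,\frac{D_n(\nu)}{D_n(\mu)}\,E_n(\overline w).
\end{equation}
Moreover:
\begin{enumerate}
\item[i)] $C_n(\overline w)\neq0$ if and only if $Q_0,\dots,Q_{2m}$ are linearly independent;
\item[ii)] $C_n(\overline w)$ is the determinant of $\bm Q$ with its first row replaced by $\big(\overline w^{\,m}p_j(1/\overline w)\big)_{j=0}^{2m}$, so it can be computed from the kernels of $\mu$ alone.
\end{enumerate}
\end{theo}

For the Lebesgue measure and $w=0$, every admissible set gives $C_n=0$ \cite[Example 1.1]{BMRV}. The next theorem describes all situations of this kind.

\begin{theo}\label{thm:exist}
Fix $\mu$, $n$, $m$ and $w\in\C$. There is an admissible set with $C_n(\overline w)\ne0$ if and only if neither of the lists
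\[
\varphi_{n+1}(w),\dots,\varphi_{n+2m}(w)\qquad\text{and}\qquad\varphi^*_{n+1}(w),\dots,\varphi^*_{n+2m}(w)
\]
contains $m+1$ consecutive zeros. In that case the set can be chosen to consist of monomials.
\end{theo}

By the Szeg\H{o} recurrence, the obstruction occurs exactly when, for some $k$ with $n+1\le k\le n+m$,
\[
\varphi_k(w)\varphi_k^*(w)=0\quad\text{and}\quad\alpha_k=\alpha_{k+1}=\dots=\alpha_{k+m-1}=0 .
\]
In particular, if $\alpha_{n+m}\neq0$, then every $w\in\C$ has an admissible set with $C_n(\overline w)\neq0$.

For staircases $E_n$ factors completely. Call $j\in\{0,\dots,2m-1\}$ \emph{flat} if $a_{j+1}=a_j$ and \emph{rising} otherwise, and put
\[
\phi_j=\begin{cases}\varphi_{N-j},&j\text{ flat},\\ \varphi^*_{N-j},&j\text{ rising},\end{cases}
\qquad\qquad \epsilon=\prod_{j\text{ flat}}(-1)^{j+1}.
\]

\begin{theo}\label{thm:prod}
For a staircase,
\[
E_n(\overline w)=\epsilon\prod_{j=0}^{2m-1}\kappa_{N-j}\,\overline{\phi_j(w)} .
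\]
If the polynomials $Q_j$ with $j<2m$ are replaced in $\bm Q$ by $z^{a_j}\phi_j(z)$, then \eqref{main} and \eqref{const} hold for all $w\in\C$ with $E_n(\overline w)$ replaced by the nonzero constant $\epsilon\,\kappa_{n+1}\cdots\kappa_N$.
\end{theo}

Thus our degree bound is attained whenever $\alpha_n\cdots\alpha_{N-1}\ne0$. For the staircase $p_j=z^{\lfloor j/2\rfloor}$ used in \cite{BMRV},
\begin{equation}\label{zigzag}
E_n(\overline w)=(-1)^m\prod_{i=1}^m\kappa_{n+2i-1}\,\kappa_{n+2i}\,\overline{\varphi^*_{n+2i-1}(w)\,\varphi_{n+2i}(w)} .
\end{equation}
For this set, \cite[Proposition 1.4]{BMRV} gives the linear independence of the $Q_j$ under a hypothesis equivalent to
\begin{equation}\label{regular}
\varphi_k(w)\varphi_k^*(w)\neq0\quad\text{for all }k\ge1 .
\end{equation}
We find all admissible sets with that property.

\begin{theo}\label{thm:class}
Fix $n$ and an admissible set $\mathcal P$. Then $E_n(\overline w)\neq0$ for all pairs $(\mu,w)$ satisfying \eqref{regular} if and only if $\mathcal P$ is a staircase, up to constant factors in the $p_j$.
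\end{theo}

Condition \eqref{regular} always holds for $w\in\T$, which is the case of paraorthogonal polynomials. Even if only such $w$ are considered, no other sets of monomials are possible.

\begin{theo}\label{thm:circle}
Fix $n$ and $w\in\T$. Let $\mathcal P$ be an admissible set whose elements have no zeros on $\T$, and let $a_j$ be the number of zeros of $p_j$ in $\D$, counted with multiplicity. If $E_n(\overline w)\ne0$ for every $\mu$, then $a_{j+1}-a_j\in\{0,1\}$ for all $j$. In particular, an admissible set of monomials has $E_n(\overline w)\ne0$ for every $\mu$ if and only if it is a staircase.
\end{theo}

For polynomials other than monomials this necessary condition is not sufficient (Example~\ref{ex:three}), and we do not classify all such sets on $\T$.

Finally, the same polynomial $E_n$ governs rational modifications.

\begin{theo}\label{thm:rat}
Let $m=m_1+m_2$, and let $G=\gamma z^{2m_1}+\cdots$ and $H$ be self-reciprocal polynomials of exact degrees $2m_1$ and $2m_2$. Let $\sigma$ be a finite complex measure on $\T$ such that
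\[
d\mu=\zeta^{-m_2}H\,d\sigma\qquad\text{and}\qquad d\nu=\zeta^{-m_1}G\,d\sigma
\]
are nontrivial positive measures. Let $\bm Q$ have as rows, in this order, $(Q_j(z))_j$, then $(e_i(Q_j))_j$ for $1\le i\le 2m_1$, and then
\[
\Big(\int\zeta^{-m_1-s}(1-\overline w\zeta)\,Q_j(\zeta)\,d\sigma(\zeta)\Big)_j\quad\text{for }1\le s\le2m_2 .
\]
Then, with $n'=n+2m_2$ (and $V(G)=1$ if $m_1=0$),
\[
\det\bm Q(z,w)=(-1)^{m(n+1)}\,\frac{V(G)\,H(0)^n}{\gamma^{\,n'+1}}\,\frac{D_{n'}(\nu)}{D_n(\mu)}\,E_n(\overline w)\,G(z)\,K_{n'}(z,w;\nu).
\]
In particular, Theorems \ref{thm:exist}--\ref{thm:circle} also decide when this formula is nontrivial.
\end{theo}

Several ingredients come from earlier work. The orthogonality of the $Q_j$ and the symmetry $w\mapsto1/\overline w$ are from \cite{BMRV}. The link between Christoffel determinants and ratios of moment determinants is familiar from averages of characteristic polynomials; see \cite{AV}. Staircases correspond to the orderings of Laurent polynomials in \cite{CBD}, and the second part of Theorem~\ref{thm:prod} is close to the connection formulas of \cite{AMT1}. Kozhan and Vaktn\"as \cite{KV} use paths of indices to obtain linear independence for multiple orthogonal polynomials on the line, and they use an auxiliary functional in the role of our $\sigma$. To our knowledge, the evaluation of $C_n$ and Theorems \ref{thm:exist}, \ref{thm:class} and \ref{thm:circle} are new.

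Section~\ref{sec:proofs} contains the proofs of Theorems \ref{thm:const}--\ref{thm:prod} and \ref{thm:rat}. In Section~\ref{sec:rec} we degenerate the three-term recurrence of the kernels in order to prove Theorems \ref{thm:class} and \ref{thm:circle}. Section~\ref{sec:ex} is devoted to examples.

\section{Proof of the Christoffel formula and of the existence criterion}\label{sec:proofs}

Fix $w$, and write $u=\overline w$ and $K_k=K_k(\cdot,w;\mu)$. We use the linear functionals $\ev_z(F)=F(z)$ and
\[
M_s(F)=\int\zeta^{-s}F\,d\mu,\qquad
L_s(F)=M_s(F)-uM_{s-1}(F)=\int\zeta^{-s}F(\zeta)(1-u\zeta)\,d\mu(\zeta).
\]
The reproducing property gives
\begin{equation}\label{orth}
M_s(K_k)=u^s\quad(0\le s\le k),\qquad L_s(K_k)=0\quad(1\le s\le k).
\end{equation}
By the definition of $K_k$ and the Christoffel--Darboux formula,
\begin{equation}\label{steps}
K_k-K_{k-1}=\overline{\varphi_k(w)}\,\varphi_k,\qquad K_k-uzK_{k-1}=\overline{\varphi^*_k(w)}\,\varphi_k^* .
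\end{equation}
Since $L_k(\varphi_k)=1/\kappa_k$, it follows that
\begin{equation}\label{ends}
[z^k]K_k=\kappa_k\overline{\varphi_k(w)},\qquad K_k(0)=\kappa_k\overline{\varphi_k^*(w)},\qquad L_k(K_{k-1})=-\overline{\varphi_k(w)}/\kappa_k .
\end{equation}
If $z^a$ occurs in $p_j$ and $0\le s\le n$, then $0\le m+s-a\le N-j$. Hence \eqref{orth} yields
\begin{equation}\label{orthQ}
M_m(Q_j)=u^mp_j(1/u),\qquad L_{m+s}(Q_j)=0\quad(1\le s\le n).
\end{equation}
The second relation is \cite[Lemma 2.3]{BMRV}.

For linear functionals $\psi_0,\dots,\psi_k$ on $\PP_k$, put $[\psi_0,\dots,\psi_k]_k=\det(\psi_i(z^l))_{i,l=0}^k$. Then
\begin{equation}\label{mult}
\det\big(\psi_i(F_j)\big)_{i,j=0}^k=[\psi_0,\dots,\psi_k]_k\,\det\big([z^l]F_j\big)_{l,j=0}^k,\qquad F_j\in\PP_k .
\end{equation}

\begin{lema}\label{lem:key}
Let $m\ge0$. Suppose that $F_0,\dots,F_{2m-1}\in\PP_N$ are annihilated by $L_{m+1},\dots,L_{m+n}$, and let $F_{2m}=z^mK_n$ and $\Omega=\Omega(F_0,\dots,F_{2m-1})$. For any functionals $\psi_0,\dots,\psi_{2m}$ on $\PP_N$,
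\[
D_n(\mu)\det\big(\psi_i(F_j)\big)_{i,j=0}^{2m}=(-1)^{m(n+1)}\,\Omega\cdot[\psi_0,\dots,\psi_{2m},L_{m+1},\dots,L_{m+n}]_N .
\]
Moreover, $F_0,\dots,F_{2m}$ are linearly independent if and only if $\Omega\neq0$.
\end{lema}

\begin{proof}
The matrix of $M_m,\dots,M_{m+n}$ on the monomials of $\Lambda_{m,m+n}$ has determinant $D_n(\mu)\neq0$. So there are $T_1,\dots,T_n\in\Lambda_{m,m+n}$ such that, for $0\le s\le n$, $M_{m+s}(T_r)$ equals $1$ if $s=r$ and $0$ otherwise. Let $A$ be the coefficient matrix of $F_0,\dots,F_{2m},T_1,\dots,T_n$.

The functionals $L_{m+1},\dots,L_{m+n}$ annihilate all the $F_j$, and their matrix on $T_1,\dots,T_n$ is unitriangular. This has two consequences. First, the $F_j$ are independent if and only if $\det A\ne0$. Second, by \eqref{mult},
\[
\det\big(\psi_i(F_j)\big)=[\psi_0,\dots,\psi_{2m},L_{m+1},\dots,L_{m+n}]_N\,\det A .
\]

It remains to compute $\det A$. The polynomials $F_{2m},T_1,\dots,T_n$ lie in $\Lambda_{m,m+n}$. Since $M_m(F_{2m})=1$, the matrix of $M_m,\dots,M_{m+n}$ on them is unitriangular. Their coefficient determinant in $\Lambda_{m,m+n}$ is therefore $1/D_n(\mu)$. Moving the $n+1$ rows of $A$ with indices $m,\dots,m+n$ past the last $m$ rows makes $A$ block triangular. Thus $\det A=(-1)^{m(n+1)}\Omega/D_n(\mu)$.
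\end{proof}

The case $m=0$, in which $\Omega=1$, is the classical representation
\begin{equation}\label{heine}
D_k(\mu)K_k(z,w;\mu)=[\ev_z,L_1,\dots,L_k]_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By \eqref{orthQ}, Lemma~\ref{lem:key} applies to $F_j=Q_j$ and gives
\begin{equation}\label{firststep}
D_n(\mu)\det\bm Q=(-1)^{m(n+1)}E_n(u)\,[e_1,\dots,e_{2m},\ev_z,L_{m+1},\dots,L_{m+n}]_N .
\end{equation}
Here we have moved $\ev_z$ past an even number of functionals.

We evaluate the bracket by \eqref{mult} on the basis $1,z,\dots,z^{2m-1},G,zG,\dots,z^nG$, whose coefficient determinant is $\gamma^{n+1}$. The $e_i$ annihilate all multiples of $G$. Also $L_{m+s}(Gq)=L^\nu_s(q)$, where $L_s^\nu$ is the functional $L_s$ of the measure $\nu$. The resulting matrix is block triangular, so the bracket equals
\[
\gamma^{-n-1}V(G)\,G(z)\,[\ev_z,L_1^\nu,\dots,L_n^\nu]_n=\gamma^{-n-1}V(G)\,G(z)\,D_n(\nu)K_n(z,w;\nu),
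\]
by \eqref{heine} for $\nu$. This proves \eqref{main} and \eqref{const}.

Part i) is now the last assertion of Lemma~\ref{lem:key}. For ii), apply $M_m$ to both sides of \eqref{main}, and use \eqref{orthQ} together with $M_m\big(GK_n(\cdot,w;\nu)\big)=\int K_n(\zeta,w;\nu)\,d\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Let $\omega_1,\dots,\omega_{2m_2}$ be the functionals defining the last rows of $\bm Q$. Lemma~\ref{lem:key} gives \eqref{firststep} with the bracket
\[
[e_1,\dots,e_{2m_1},\ev_z,\omega_1,\dots,\omega_{2m_2},L_{m+1},\dots,L_{m+n}]_N .
\]
Evaluate it on $1,\dots,z^{2m_1-1},G,\dots,z^{n'}G$. We have $\omega_s(Gq)=L_s^\nu(q)$ and
\[
L_{m+s}(Gq)=\int\zeta^{-2m_2-s}H(\zeta)\,q(\zeta)(1-u\zeta)\,d\nu=H(0)L^\nu_{2m_2+s}(q)+\sum_{i=1}^{2m_2}\big([z^i]H\big)L^\nu_{2m_2+s-i}(q).
\]
So the last $n'$ functionals, applied to $Gq$, are obtained from $L_1^\nu,\dots,L_{n'}^\nu$ by a triangular matrix of determinant $H(0)^n$. By \eqref{heine}, the bracket equals
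\[
\gamma^{-n'-1}V(G)H(0)^nG(z)D_{n'}(\nu)K_{n'}(z,w;\nu).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:rat} covers every pair of nontrivial positive measures with $\zeta^{-m_2}H\,d\nu=\zeta^{-m_1}G\,d\mu$ and $G,H$ coprime, including masses of $\nu$ at zeros of $H$ on $\T$. Indeed, choose Laurent polynomials $A,B$ with $A\zeta^{-m_1}G+B\zeta^{-m_2}H=1$, and take $d\sigma=A\,d\nu+B\,d\mu$. If the zeros $y$ of $H$ are simple and lie off $\T$, partial fractions show that the last rows of $\bm Q$ are invertible combinations of the Cauchy transforms $\int\zeta^{-m}(\zeta-y)^{-1}(1-u\zeta)Q_j\,d\mu$, as in Uvarov's formula.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
For $j=0,1,\dots,2m-1$ in turn, replace $Q_j$ by $Q_j-Q_{j+1}$ if $j$ is flat, and by $Q_j-uQ_{j+1}$ if $j$ is rising. This does not change $\Omega$; for the last step, note that $[z^i]Q_{2m}=0$ for $i\in I$. By \eqref{steps}, the new polynomials are $\overline{\phi_j(w)}F_j$, where
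\[
F_j=z^{a_j}\phi_j\in\Lambda_{a_j,\,a_j+N-j}.
\]
The ranges of exponents $[a_j,a_j+N-j]$ decrease from $[0,N]$ to $[m,m+n]$. Step $j$ removes one exponent $i_j$, which is the largest one if $j$ is flat and the smallest one if $j$ is rising. Hence $i_0,\dots,i_{2m-1}$ enumerate $I$, and
\[
[z^{i_j}]F_j=\kappa_{N-j},\qquad[z^{i_j}]F_l=0\quad(l>j).
\]
In the sequence $(i_j)$, a flat $j$ forms inversions with all $2m-1-j$ later terms, and a rising $j$ with none. Therefore $\Omega(F_0,\dots,F_{2m-1})=\epsilon\,\kappa_{n+1}\cdots\kappa_N$, which gives the product formula.

For the second assertion, let $0\le s\le n$. The number $m+s-a_j$ lies in $[0,N-j-1]$ if $j$ is flat, and in $[1,N-j]$ if $j$ is rising. In both cases $M_{m+s}(F_j)=0$, by the orthogonality of $\varphi_{N-j}$ and $\varphi^*_{N-j}$. So the $F_j$ satisfy the hypothesis of Lemma~\ref{lem:key}, and the proof of \eqref{const} applies to them.
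\end{proof}

For Theorem~\ref{thm:exist} we need to control linear relations between multiples of different kernels. Observe that, for $l<k$, we have $K_l=K_k$ exactly when $\varphi_{l+1}(w)=\dots=\varphi_k(w)=0$.

\begin{lema}\label{lem:gap}
Let $|w|\le1$, $l<k$ and $K_l\ne K_k$. Let $l^+\le k$ be the least index greater than $l$ with $\varphi_{l^+}(w)\neq0$. If $a\ge0$, $q\in\Lambda_{a,a+l}$ and $[z^a]q\ne0$, then
\begin{enumerate}
\item[i)] $L_{a+l^+}(qK_l)\neq0$;
\item[ii)] $qK_l$ is not a polynomial multiple of $K_k$.
\end{enumerate}
\end{lema}

\begin{proof}
Since $K_l=K_{l^+-1}$, formulas \eqref{orth} and \eqref{ends} give $L_s(K_l)=0$ for $1\le s<l^+$, and $L_{l^+}(K_l)\neq0$. For $0\le i\le l$ we have $L_{a+l^+}(z^{a+i}K_l)=L_{l^+-i}(K_l)$, which is nonzero only for $i=0$. This proves i).

Suppose that $qK_l=pK_k$. By \eqref{ends} neither kernel vanishes at $0$, and $\deg K_k\ge l^+>\deg K_l$. Hence $p\in\Lambda_{a,a+l}$. Since $1\le l^+-i\le k$ for $0\le i\le l$, \eqref{orth} gives $L_{a+l^+}(pK_k)=0$. This contradicts i).
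\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Theorem~\ref{thm:const}, the question is whether the $Q_j$ can be made linearly independent. We use the identities
\[
K_k(z,w;\mu)=(\overline wz)^k\,\overline{K_k(1/\overline z,1/\overline w;\mu)},\qquad \varphi_k^*(w)=w^k\,\overline{\varphi_k(1/\overline w)}.
\]
By the first, the antilinear bijection $F\mapsto z^N\overline{F(1/\overline z)}$ sends $z^aK_{N-j}(z,1/\overline w;\mu)$ to a nonzero multiple of $z^{j-a}K_{N-j}(z,w;\mu)$. The map $a\mapsto j-a$ preserves the admissible exponents. So we may assume that $|w|\le1$, and then no $\varphi_k^*(w)$ vanishes.

If $m+1$ consecutive terms of $\varphi_{n+1}(w),\dots,\varphi_N(w)$ vanish, then $m+2$ of the kernels $K_n,\dots,K_N$ equal the same polynomial $K$. The corresponding $Q_j$ lie in the space $\PP_mK$ of dimension $m+1$, so they are dependent.

Conversely, assume that there are no $m+1$ consecutive zeros. The admissible multiples of $K_k$ span
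\[
S_k=\begin{cases}
\Lambda_{n+m-k,\,m}\,K_k,\ \text{ of dimension }k-n+1,& n\le k\le n+m,\\
\Lambda_{0,\,N-k}\,K_k,\ \text{ of dimension }N-k+1,& n+m\le k\le N.
\end{cases}
\]
Rado's theorem \cite{Rado} states that one can choose linearly independent representatives from finitely many finite sets of vectors, one from each set, if and only if any $r$ of the sets together span a space of dimension at least $r$. We apply it to the sets of monomial multiples $z^aK_k\in S_k$. It thus suffices to prove that
\begin{equation}\label{rado}
\dim\sum_{k\in J}S_k\ge|J|\qquad\text{for every }J\subset\{n,\dots,N\}.
\end{equation}
Below, if an index $l$ or $k$ is defined as the extreme element of an empty set, the corresponding space is taken to be $\{0\}$.

\emph{Case 1: there are no $i,i'\in J$ with $i\le n+m\le i'$ and $K_i=K_{i'}$.}
Then $n+m\notin J$. Let $l$ be the largest element of $J$ below $n+m$, and let $k$ be the smallest one above it. Then $|J|\le\dim S_l+\dim S_k$. A nonzero element of $S_l$ has the form $qK_l$ with $q\in\Lambda_{a,m}$, $[z^a]q\neq0$ and $a\ge n+m-l$. In particular $q\in\Lambda_{a,a+l}$. Lemma~\ref{lem:gap} ii) shows that $S_l\cap S_k=\{0\}$, and \eqref{rado} follows.

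\emph{Case 2: such $i,i'$ exist.}
Let $[k_-,k_+]$ be the largest interval of indices in $[n,N]$ that contains $n+m$ and on which the kernels coincide. By assumption, $d:=k_+-k_-\le m$. Since $i'-i\le d\le m$,
\[
U:=S_i+S_{i'}=\PP_mK_{k_+},\qquad\dim U=m+1 .
\]
Let $l$ be the largest element of $J$ below $k_-$, and let $k$ be the smallest one above $k_+$. Then
\[
|J|\le\dim S_l+(d+1)+\dim S_k .
\]
Lemma~\ref{lem:gap} ii), applied to the indices $k_+<k$, gives $U\cap S_k=\{0\}$. By \eqref{orth}, the space $U+S_k$ is annihilated by $L_s$ for $m+1\le s\le k_+$.

Let $qK_l$ be a nonzero element of $S_l\cap(U+S_k)$, and let $z^a$ be the lowest power in $q$. Then $a+l^+\ge n+m+1$, and $L_{a+l^+}(qK_l)\ne0$ by Lemma~\ref{lem:gap} i). Hence $a+l^+>k_+$. As $l^+\le k_-$, we get $a>d$, that is, $q\in\Lambda_{d+1,m}$. So the intersection has dimension at most $m-d$, and
\[
\dim(S_l+U+S_k)\ge\dim S_l+(m+1)+\dim S_k-(m-d)\ge|J| .\qedhere
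\]
\end{proof}

\section{The three-term recurrence and the role of staircases}\label{sec:rec}

For complex parameters $r=(r_1,\dots,r_N)$ and $\delta=(\delta_2,\dots,\delta_N)$, define monic polynomials by
\begin{equation}\label{rec}
P_0=1,\qquad P_1=z-r_1,\qquad P_k=(z-r_k)P_{k-1}-\delta_kzP_{k-2}\quad(2\le k\le N),
\end{equation}
and put
\[
\mathcal E(r,\delta)=\Omega(p_0P_N,\,p_1P_{N-1},\dots,p_{2m-1}P_{n+1}).
\]
This is a polynomial in $(r,\delta)$. We first evaluate it when at most one $\delta_k$ is nonzero. Write $x_i=r_{N+1-i}$ for $1\le i\le2m$.

\begin{lema}\label{lem:degen}
With a sign that depends only on $n$ and $m$,
\begin{equation}\label{delta0}
\mathcal E(r,0)=\pm(r_1\cdots r_n)^m\prod_{i=1}^{2m}p_i(x_i).
\end{equation}
Next, let $1\le j<2m$ and $k=N+1-j$. Suppose that $\delta_i=0$ for $i\ne k$, and that
\begin{equation}\label{roots}
(z-x_j)(z-x_{j+1})-\delta_kz=(z-\xi)(z-\eta),\qquad\xi\ne\eta .
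\end{equation}
Then $\mathcal E(r,\delta)$ is the right side of \eqref{delta0} with $p_j(x_j)p_{j+1}(x_{j+1})$ replaced by
\[
B_j=\frac{(\xi-x_{j+1})\,p_j(\xi)\,p_{j+1}(\eta)-(\eta-x_{j+1})\,p_j(\eta)\,p_{j+1}(\xi)}{\xi-\eta}.
\]
\end{lema}

\begin{proof}
We prove the second assertion. The first is its special case $\delta_k=0$, $\xi=x_j$, $\eta=x_{j+1}$, extended by continuity.

Let $y_j=\xi$, $y_{j+1}=\eta$, and $y_i=x_i$ otherwise. By continuity we may assume that these nodes are distinct. We have $p_iP_{N-i}=P_nf_i$, where $f_i\in\PP_{2m}$ is given by
\[
f_i=p_i\prod_{l>i}(z-y_l)\quad(i\ne j),\qquad f_j=p_j\,(z-x_{j+1})\prod_{l>j+1}(z-y_l).
\]
Multiplication by $P_n$ acts triangularly on the $m$ lowest coefficients, with diagonal $P_n(0)=\pm r_1\cdots r_n$. It acts unitriangularly on the $m$ highest coefficients. Since $f_{2m}=z^m$,
\[
\mathcal E(r,\delta)=\pm(r_1\cdots r_n)^m\det\big([z^l]f_i\big)_{l,i=0}^{2m}.
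\]
Now use \eqref{mult} with the functionals $[z^{2m}],\ev_{y_1},\dots,\ev_{y_{2m}}$, whose bracket is $\pm\prod_{i<l}(y_i-y_l)$. The polynomial $f_0$ is monic of degree $2m$ and vanishes at all the nodes. The matrix $(f_i(y_l))_{i,l\ge1}$ is triangular, except for one $2\times2$ block at the indices $j,j+1$. Its determinant is
\[
B_j\prod_{i\ne j,j+1}p_i(y_i)\prod_{i<l}(y_i-y_l),
\]
and the assertion follows.
\end{proof}

\begin{lema}\label{lem:torus}
If $\mathcal P$ is not a staircase up to constant factors, then $\mathcal E$ vanishes at a point where all $r_k$ and $\delta_k$ are nonzero.
\end{lema}

\begin{proof}
Suppose that there is no such point. By the Nullstellensatz, $\mathcal E$ divides a power of the product of its variables, so it is a constant times a monomial. By \eqref{delta0}, $\mathcal E(r,0)\not\equiv0$. Hence $\mathcal E$ is independent of $\delta$, and it is nonzero whenever all $r_k\ne0$. Formula \eqref{delta0} also shows that $p_i=z^{a_i}$ up to constant factors.

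Admissibility gives $a_1-a_0\in\{0,1\}$. Suppose that $d=a_{j+1}-a_j\notin\{0,1\}$ for some $j\ge1$. In Lemma~\ref{lem:degen} we then have
\[
(\xi-\eta)B_j=(\xi\eta)^{a_j}\Big[\xi\eta\,(\eta^{d-1}-\xi^{d-1})-x_{j+1}(\eta^d-\xi^d)\Big].
\]
Choose nonzero $\xi,\eta$ with $\xi^d\ne\eta^d$ and $\xi^{d-1}\ne\eta^{d-1}$. Then $B_j=0$ for some $x_{j+1}\ne0$. Relation \eqref{roots} holds with $x_j=\xi\eta/x_{j+1}$ and $\delta_k=\xi+\eta-x_j-x_{j+1}$. So $\mathcal E$ vanishes at a point with all $r_i\neq0$, a contradiction.
\end{proof}

The point given by this lemma need not come from a positive measure. We pass to positive measures by an elimination argument.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Staircases have the stated property by Theorem~\ref{thm:prod}. Let $\mathcal P$ be any other admissible set.

\emph{Step 1: complex moments.} For $y=(y_{-N},\dots,y_{N-1})\in\C^{2N}$, define a functional $\mathcal L$ on $\Lambda_{-N,N-1}$ by $\mathcal L(z^i)=y_i$. For $1\le k\le N$ put
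\[
\Delta_k(z)=[\ev_z,\mathcal L(z^{-1}\,\cdot\,),\dots,\mathcal L(z^{-k}\,\cdot\,)]_k ,
\]
and consider the homogeneous polynomials
\[
X(y)=\Omega(p_0\Delta_N,\dots,p_{2m-1}\Delta_{n+1}),\qquad Y(y)=\prod_{k=1}^N\big(\Delta_k(0)\cdot[z^k]\Delta_k\big).
\]
We claim that, if all $r_k$ and $\delta_k$ are nonzero, then there is a $y$ for which each $\Delta_k$ is a nonzero multiple of $P_k$. This is a finite form of the Favard theorem for Laurent biorthogonal polynomials \cite{HvR}, and we include its proof.

The conditions
\begin{equation}\label{lbp}
\mathcal L(z^{-s}P_k)=0,\qquad1\le s\le k,
\end{equation}
for $k=N$ and $k=N-1$ are $2N-1$ linear equations in $2N$ unknowns. Take a solution $\mathcal L\neq0$. Solving \eqref{rec} for $P_{k-2}$ and going downwards, we obtain \eqref{lbp} for all $k\le N$.

Put $h_k=\mathcal L(z^{-k-1}P_k)$ for $0\le k<N$. Applying $\mathcal L(z^{-k}\,\cdot\,)$ to \eqref{rec} gives $r_kh_{k-1}=-\delta_kh_{k-2}$. So if one $h_k$ vanishes, they all do. In that case, applying $\mathcal L(z^{-1}\,\cdot\,)$ to \eqref{rec} gives inductively $\mathcal L(P_k)=0$ for $k<N$. But $P_k(0)\ne0$, so the $P_k$ and $z^{-k-1}P_k$ with $k<N$ span $\Lambda_{-N,N-1}$. This would force $\mathcal L=0$.

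Thus all $h_k\neq0$. Computing in the basis $P_0,\dots,P_{k-1}$, we find $[z^k]\Delta_k=\pm h_0\cdots h_{k-1}\ne0$. The $k$ conditions \eqref{lbp} therefore have rank $k$ on $\PP_k$. Both $\Delta_k$ and $P_k$ satisfy them, and the claim follows.

For this $y$ we have $Y(y)\neq0$, and $X(y)$ is a nonzero multiple of $\mathcal E(r,\delta)$. Since $\mathcal E\not\equiv0$, we get $X\not\equiv0$. By Lemma~\ref{lem:torus}, $X$ vanishes at a point where $Y$ does not. Hence $X$ has an irreducible factor $W$ that does not divide $Y$. This factor is homogeneous of positive degree.

\emph{Step 2: positive measures.} Let $\bm\mu=(\mu_{-N},\dots,\mu_N)$ and $u$ be independent variables. Substitute
\[
y_i=\mu_i-u\mu_{i+1}
\]
into $W$ and $Y$, and call the results $\widetilde W$ and $\widetilde Y$. The map $(\bm\mu,u)\mapsto(y,\mu_N,u)$ is a polynomial automorphism of $\C^{2N+2}$. So $\widetilde W$ is irreducible and does not divide $\widetilde Y$. It has positive degree in $u$, with leading coefficient $W_0(\bm\mu)=W(-\mu_{-N+1},\dots,-\mu_N)\not\equiv0$. By Gauss's lemma, $\widetilde W$ and $\widetilde Y$ are coprime in $\C(\bm\mu)[u]$. Thus there are polynomials $A$, $B$ and $R\not\equiv0$ with
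\[
A(\bm\mu,u)\,\widetilde W+B(\bm\mu,u)\,\widetilde Y=R(\bm\mu).
\]

The moment vectors $\mu_i=\int\zeta^id\mu$ of nontrivial positive measures contain an open subset of the real space $\{\mu_{-i}=\overline{\mu_i}\}$, as one sees by perturbing the Lebesgue measure. No nonzero polynomial vanishes on such a subset. So we can choose $\mu$ with $R(\bm\mu)W_0(\bm\mu)\ne0$. Then $\widetilde W(\bm\mu,\cdot)$ has a root $u=\overline w$, and $\widetilde Y\ne0$ at this root.

By \eqref{heine}, we now have $\Delta_k=D_k(\mu)K_k(\cdot,w;\mu)$. Hence $X=0$ means that $E_n(\overline w)=0$. By \eqref{ends}, $Y\ne0$ means that $\varphi_k(w)\varphi_k^*(w)\ne0$ for $1\le k\le N$. Finally, the coefficients $\alpha_N,\alpha_{N+1},\dots$ do not affect $E_n$. By the Szeg\H{o} recurrence they can be chosen successively, avoiding at most two values each, so that \eqref{regular} holds.
\end{proof}

For $w=1$ we use the following parametrization from \cite{CFR,CCRV}, which is summarized in \cite[Section 3]{BMRV}. For every $\mu$, suitable nonzero multiples $R_k$ of $K_k(\cdot,1;\mu)$ satisfy $R_0=1$, $R_1=(1+ic_1)z+1-ic_1$ and
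\begin{equation}\label{Rrec}
R_k=\big[(1+ic_k)z+1-ic_k\big]R_{k-1}-4(1-g_{k-1})g_k\,zR_{k-2},\qquad k\ge2,
\end{equation}
with $c_k$ real and $0<g_k<1$. Conversely, every such pair of sequences comes from a nontrivial measure. In monic form, \eqref{Rrec} is \eqref{rec} with
\begin{equation}\label{param}
r_k=-\frac{1-ic_k}{1+ic_k}\in\T\setminus\{1\},\qquad\delta_k=(1-g_{k-1})\,g_k\,(1-r_{k-1})(1-r_k).
\end{equation}
Hence $E_n(1)$ is a nonzero multiple of $\mathcal E(r,\delta)$.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Rotating the measure replaces $w$ by $1$ and $p_j(z)$ by $p_j(wz)$, so we assume that $w=1$. Since $\deg p_1\le1$, we have $a_1-a_0\in\{0,1\}$. Suppose that $d=a_{j+1}-a_j\notin\{0,1\}$ for some $j\ge1$, and put $k=N+1-j$.

On $[0,2\pi]$, a continuous argument of
\[
\chi(\theta)=e^{-i\theta/2}\,p_{j+1}(e^{i\theta})/p_j(e^{i\theta})
\]
changes by $(2d-1)\pi$, which is at least $3\pi$ in absolute value. So there are $0<\theta_0<\theta_1<\theta_2<2\pi$ such that it changes by $\pm\pi/2$ on $[\theta_0,\theta_1]$ and by $\pm3\pi/2$ on $[\theta_0,\theta_2]$, with the same sign. On the rectangle $[\theta_1,\theta_2]\times[0,1]$ consider
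\[
\Psi(\theta,\lambda)=\sin\frac{\lambda(\theta-\theta_0)}2\,\chi(\theta)+\sin\frac{(1-\lambda)(\theta-\theta_0)}2\,\chi(\theta_0).
\]
For $\lambda=0$ it is a positive multiple of $\chi(\theta_0)$, and for $\lambda=1$ it is a positive multiple of $\chi(\theta)$. On each of the other two sides it moves within a right angle between these two directions. So $\Psi\ne0$ on the boundary, and its argument changes by $\pm(\pi/2+\pi+\pi/2)=\pm2\pi$ around it. The same winding number is obtained for $\mathcal R=[\theta_1,\theta_2]\times[\lambda_0,1-\lambda_0]$ if $\lambda_0>0$ is small.

For $(\theta,\lambda)\in\mathcal R$ put
\[
\rho=\theta_0+\lambda(\theta-\theta_0),\qquad\rho'=\theta_0+\theta-\rho,\qquad
g=1-\frac{\sin(\theta_0/2)\sin(\theta/2)}{\sin(\rho/2)\sin(\rho'/2)} .
\]
We have $0<g<1$. This follows from $2\sin\frac a2\sin\frac b2=\cos\frac{a-b}2-\cos\frac{a+b}2$ and $|\rho-\rho'|<\theta-\theta_0<2\pi$. In \eqref{param}, choose
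\[
r_{k-1}=e^{i\rho},\qquad r_k=e^{i\rho'},\qquad g_k=g,
\]
and take all other $r_i$ equal to $-1$ and all other $g_i$ equal to $\varepsilon\in(0,1)$. These parameters come from a measure, and they depend continuously on $(\theta,\lambda)$.

As $\varepsilon\to0$, we have $\delta_i\to0$ for $i\ne k$ and $\delta_k\to g(1-r_{k-1})(1-r_k)$, uniformly on $\mathcal R$. In the limit, \eqref{roots} holds with $\xi=e^{i\theta_0}$ and $\eta=e^{i\theta}$, because both sides are monic and agree at $z=0$ and $z=1$. Since $x_{j+1}=e^{i\rho}$,
\[
(\xi-\eta)B_j=-2i\,e^{i(\theta_0+\theta+\rho)/2}\,p_j(\xi)\,p_j(\eta)\,\Psi(\theta,\lambda).
\]
By Lemma~\ref{lem:degen}, $\mathcal E$ converges uniformly on $\mathcal R$ to $\Psi$ times a continuous function without zeros. For small $\varepsilon$, therefore, $\mathcal E$ has nonzero winding number along the boundary of $\mathcal R$, and it vanishes at some point of $\mathcal R$. The corresponding measure has $E_n(1)=0$.

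The last assertion of the theorem follows from this and Theorem~\ref{thm:prod}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
For $m=1$, the admissible sets are $\{1,\,b_0+b_1z,\,z\}$. Since $E_n$ is linear in $p_1$, Theorem~\ref{thm:prod} gives
\[
E_n(\overline w)=\kappa_{n+1}\kappa_{n+2}\Big(b_1\,\overline{\varphi_{n+1}(w)\varphi^*_{n+2}(w)}-b_0\,\overline{\varphi^*_{n+1}(w)\varphi_{n+2}(w)}\Big).
\]
If $|b_0|\ne|b_1|$, this has no zeros on $\T$ for any $\mu$, because $|\varphi_k|=|\varphi_k^*|$ there.
\end{example}

\begin{example}
For the normalized Lebesgue measure and $p_j=z^{\lfloor j/2\rfloor}$, formulas \eqref{const} and \eqref{zigzag} give
\[
C_n(\overline w)=(-1)^{mn}\,\gamma^{-n-1}\,V(G)\,D_n(\nu)\,\overline w^{\,m(n+m+1)} .
\]
For $m=1$ this agrees with the order of vanishing at $w=0$ found in \cite[Section 4]{BMRV}. In contrast, for the Geronimus measures ($\alpha_k\equiv\alpha\ne0$), Theorem~\ref{thm:exist} provides a nontrivial formula at every $w\in\C$.
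\end{example}

\begin{example}
Staircases do not suffice in Theorem~\ref{thm:exist}. Take $m=2$, $n=0$, $w=0$, and a measure with $\alpha_0=\alpha_1=\alpha_3=0$ and $\alpha_2=\alpha\ne0$. Of the numbers $\varphi_1(0),\dots,\varphi_4(0)$, only $\varphi_3(0)$ is nonzero. A staircase has two flat steps, so every staircase gives $E_0(0)=0$.

On the other hand, $K_0=K_1=K_2$ are constant, and $K_3=K_4$ are proportional to $1-\alpha z^3$. For the admissible set $\{1,z,1,z,z^2\}$, the $Q_j$ are proportional to
\[
1-\alpha z^3,\qquad z-\alpha z^4,\qquad1,\qquad z,\qquad z^2,
\]
and these are linearly independent.
\end{example}

\begin{example}\label{ex:three}
Let $m=2$ and $\mathcal P=\{1,\,1,\,z(z-b),\,z^2,\,z^2\}$. We show that $E_n(\overline w)\ne0$ for all $\mu$ and all $w\in\T$ if and only if $|b|\ge3$.

A rotation multiplies $b$ by a unimodular number, so it is enough to find the possible moduli of the $b$ that fail at $w=1$. Put $A=1+ic_N$, $A'=1+ic_{N-1}$ and $d=(1-g_{N-1})g_N\in(0,1)$. By \eqref{Rrec}, modulo the span of $R_{N-1}$ and $z^2R_{N-3}$,
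\[
R_N\equiv z\big(AA'z+A\overline{A'}-4d\big)R_{N-2}.
\]
The five polynomials $R_{N-1}$, $zR_{N-2}$, $z^2R_{N-2}$, $z^2R_{N-3}$, $z^2R_n$ are independent, since their span contains the five independent polynomials $Q_j$ of the staircase $\{1,1,z,z^2,z^2\}$. Hence $E_n(1)=0$ exactly when
\[
b=\frac{4d-A\overline{A'}}{AA'} .
\]
Write $A=e^{i\vartheta}/\cos\vartheta$ and $A'=e^{i\vartheta'}/\cos\vartheta'$ with $|\vartheta|,|\vartheta'|<\pi/2$. Put $\beta=\vartheta'-\vartheta$ and $\varrho=4d\cos\vartheta\cos\vartheta'$. Then $0<\varrho<2(1+\cos\beta)$, and
\[
|b|^2=|\varrho e^{i\beta}-1|^2=1+\varrho(\varrho-2\cos\beta)<9 .
\]
For $A=A'=1$ we get $b=4d-1$, which takes every value in $[0,3)$. This proves the claim.

For $1<|b|<3$, the numbers of zeros of the $p_j$ in $\D$ are $0,0,1,2,2$. The necessary condition of Theorem~\ref{thm:circle} then holds, and yet the formula degenerates for some $\mu$ and some $w\in\T$.
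\end{example}

\end{document}
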